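\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\pab}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Boxr}{\widetilde{\square}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jr}{\langle\rho\rangle}
\newcommand{\ho}{\hat\omega}

\begin{document}

\title{A short proof of Lindblad's global existence theorem\\ for quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We give a short proof of Lindblad's theorem \cite{L3} that small, compactly supported data for the problem
\begin{equation}\label{cauchy}
\Boxr_{g}\phi=g^{\alpha\beta}(\phi)\,\pa_\alpha\pa_\beta\phi=0,\qquad\qquad
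\phi|_{t=0}=\phi_0,\quad \pa_t\phi|_{t=0}=\phi_1
\end{equation}
in $\mathbf R^{1+3}$ launch a solution for all $t\ge0$. The coefficients $g^{\alpha\beta}=m^{\alpha\beta}+H^{\alpha\beta}(\phi)$ are smooth and symmetric, $m=\operatorname{diag}(-1,1,1,1)$, and $H(0)=0$. The unknown may be vector valued. We write $x=r\omega$ with $|\omega|=1$, and
\[
q=r-t,\quad \pa_q=\tfrac12(\pa_r-\pa_t),\quad \pa_p=\tfrac12(\pa_r+\pa_t),\quad
\ho=(-1,\omega),\quad H_{LL}=H^{\alpha\beta}\ho_\alpha\ho_\beta .
\]

In general \eqref{cauchy} violates the null condition of Klainerman \cite{K} and Christodoulou \cite{C}, and without that condition small solutions of quadratic equations may blow up, see John \cite{J}. The reason that they do not blow up here can be seen in H\"ormander's asymptotic equation \cite{H1} for $\Phi=r\phi$, which in the scalar case is
\[
2\pa_s\pa_q\Phi+G(\omega)\,\Phi\,\pa_q^2\Phi=0,\qquad s=\ln t,\quad G=\pa_\phi H_{LL}|_{\phi=0}.
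\]
The derivative $\pa_q\Phi$ is constant along the characteristics. These may therefore approach each other like a small power of $t$, but they never meet. This is an instance of the weak null condition of Lindblad and Rodnianski \cite{LR}.

For the equation $\pa_t^2\phi=c(\phi)^2\triangle\phi$, global existence was proved by Lindblad \cite{L2} for radial data and by Alinhac \cite{A2} for general data. The general equation was treated in \cite{L3}, using only the vector fields of Minkowski space. Ding, Liu and Yin \cite{DLY} extended that method to coefficients that also depend on $\pa\phi$. Keir \cite{Ke} treats a large class of weak null systems by a different, geometric method. The asymptotics of the solutions are studied in \cite{DP,Y1,LOY}, and Yu \cite{Y2} recently proved an analogue in two space dimensions.

Let $Z$ stand for one of the translations $\pa_\alpha$ or one of the \emph{homogeneous} fields
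\[
\Omega_{ij}=x_i\pa_j-x_j\pa_i,\qquad \Omega_{0i}=t\pa_i+x_i\pa_t,\qquad S=t\pa_t+r\pa_r .
\]
A word $I$ of length $|I|$ in these letters defines a product $Z^I$. Put
\[
E_{k,i}(t)=\sum_{|\mathbf k|\le k,\ |I|\le i}\ \int|\pa\,\pa^{\mathbf k}Z^I\phi(t,x)|^2\,dx .
\]
The sharp decay estimates of \cite{L3} involve the piecewise smooth function $\varrho$ given by
\begin{equation}\label{varrho}
(4\pa_p+H_{LL}\pa_q)\varrho=0\quad\text{for }|q|\le t/2,\qquad\quad \varrho=q\quad\text{for }|q|\ge t/2 .
\end{equation}

\begin{theorem}\label{main}
Let $N\ge10$. There are $\ve_0,C>0$, depending only on $N$ and $g$, with the following property. If $\phi_0,\phi_1$ are smooth, vanish for $|x|\ge1$, and
\[
\sum_{|\alpha|\le N}\big(\|\pa\pa^\alpha\phi_0\|_{L^2}+\|\pa^\alpha\phi_1\|_{L^2}\big)=\ve\le\ve_0,
\]
then \eqref{cauchy} has a smooth solution for all $t\ge0$. With $\nu=1-C\ve$ it satisfies
\begin{gather}
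|\pa^kZ^I\phi|\le C\ve(1+t)^{-1+C\ve}(1+|q|)^{-k},\qquad k+|I|\le N-3,\label{T1}\\
|\phi|\le C\ve\,\frac{1+|q|}{1+t},\quad
|\pa\phi|\le\frac{C\ve}{(1+t)(1+|\varrho|)^{\nu}},\quad
|\pa^2\phi|\le\frac{C\ve\,|\pa_q\varrho|}{(1+t)(1+|\varrho|)^{1+\nu}},\label{T2}\\
E_{k,i}(t)\le 2E_{k,i}(0)(1+t)^{C\ve},\qquad k+i\le N.\label{T3}
\end{gather}
\end{theorem}

This contains Theorem 1.1 of \cite{L3}, where $N\ge14$. Indeed, each decay estimate of \cite[Proposition 6.1]{L3} either appears in \eqref{T2} or follows from \eqref{T1}, on taking the constants $c_k$ there equal to $C$. The energies of \cite[Proposition 9.1]{L3} carry a weight between $1$ and $(1+t)^{C\ve}$, so their bounds follow from \eqref{T3}.

The proof is a {\bf continuity argument} for the {\bf weak decay estimate}
\begin{equation}\label{weak}
|Z^I\phi|\le A\ve(1+t)^{-1+\delta},\qquad |I|\le N-3,
\end{equation}
where $\delta$ will be a multiple of $\ve$. As in the classical proof under the null condition \cite{K,S}, it is closed by an $L^1$--$L^\infty$ inequality for the flat wave operator. The argument in \cite{L3} starts from decay slower than $t^{-1/2}$ and improves it in stages. If one starts from \eqref{weak}, the errors in the equation along the radial characteristics are integrable with almost a full power of $t$ to spare. One transport identity, Lemma \ref{transport}, then replaces the null frame decomposition of the metric and the two families of characteristics of \cite{L3}. It gives the {\bf sharp decay estimates} \eqref{T2}.

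The difficulty lies in the commutators. The expression $\Boxr_gZ^I\phi$ contains the top order terms $Z^I\phi\,\pa^2\phi$ and $Z\phi\,\pa^2Z^K\phi$, $|K|=|I|-1$. Their coefficients decay only like $t^{-1+C\ve}$, which is not enough for Gronwall's lemma to give polynomial growth. Our main simplification is to use {\bf two norms}, a weighted $L^2$ norm and a weighted supremum norm, that obey the same two inequalities:
\[
\|\mu\psi\|\le2\|\pa\psi\|,\qquad
\|\pa\psi(t)\|\le R+C\int_0^t\Big(\frac{\ve\|\pa\psi\|}{1+\tau}+\|\Boxr_g\psi\|\Big)d\tau .
\]
Here $R$ is a data term, and $\mu$ is a function with $|\pa^2\phi|\le C\ve\mu/(1+t)$. The commutator estimate needs nothing else about the norm. Hence {\bf one induction}, Proposition \ref{induction}, gives both the decay and the energy of higher derivatives. It replaces the three pointwise arguments of \cite[Sections 6.3--6.5]{L3} and the separate energy induction of \cite[Section 9]{L3}.

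The underlying mechanisms are not new. Integration along radial characteristics comes from \cite{L1,L2}. The weight in the $L^2$ norm and its Poincar\'e inequality are due to Alinhac \cite{A2}, building on \cite{A1}, and we use them in essentially the form given in \cite{L3}. Estimating words with fewer homogeneous letters first is an idea of \cite{L3}. A quantity like our supremum norm occurs in \cite[Section 6.3]{L3}, and the likeness of the decay and energy arguments is remarked on in the introduction there. Our contribution is the reduction of the whole proof to Lemma \ref{transport} and the two inequalities above. We quote only local existence theory and classical facts about the flat wave operator.

\section{The vector fields and their commutators}\label{fields}
In Sections \ref{fields}--\ref{nonlinear}, $\phi$ is a smooth solution of \eqref{cauchy} for $0\le t\le T$ that vanishes for $r\ge t+1$ and satisfies \eqref{weak}, with $0<\delta\le1/10$. Constants $C$, and those implicit in $\sim$, may depend on $N$, $g$ and $A$, but \emph{not on $\delta$, $\ve$ or $T$}. We take $\ve$ small in terms of $N$, $g$ and $A$.

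The letter $\psi$ denotes a smooth function vanishing for $r\ge t+1$. We work in the region $r\le t+1$, where $\jq=2-q\sim1+|q|$. We abbreviate $|Z^{\le k}\psi|=\sum_{|I|\le k}|Z^I\psi|$.

Recall that $[Z,\pa_\alpha]$ is a constant combination of translations, and that $\square Z=(Z+c_Z)\square$, with $c_S=2$ and $c_Z=0$ otherwise. We use the identities
\begin{equation}\label{ident}
\begin{gathered}
2(1+t+r)\pa_p=\omega^i\Omega_{0i}+S+2\pa_p,\qquad
2(1+t-r)\pa_q=\omega^i\Omega_{0i}-S+2\pa_q,\\
r(\pa_i-\omega_i\pa_r)=\omega^j\Omega_{ji},
\end{gathered}
\end{equation}
and the standard pointwise inequalities (see \cite[Chapter II]{S})
\begin{equation}\label{qgain}
\jq^k|\pa^k\psi|\le C|Z^{\le k}\psi|,\qquad\quad \jq|\pa^2\psi|\le C|\pa Z^{\le1}\psi| .
\end{equation}
By the chain rule, $|H|\le C|\phi|$ and
\begin{equation}\label{chain}
|Z^JH|\le C\sum|Z^{J'}\phi|,\qquad 1\le|J|\le N,
\end{equation}
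summed over the nonempty subwords $J'$ of $J$. Indeed, in each product that occurs, all factors but one have order at most $N/2$ and are bounded by \eqref{weak}.

\begin{lemma}\label{commute}
For $|I|\le N$ we have
\[
|\Boxr_gZ^I\phi|\le C\sum|Z^J\phi|\,|\pa^2Z^K\phi| .
\]
The sum is over disjoint subwords $J,K$ of $I$ such that $K\ne I$, and such that $J$ is nonempty if $K$ contains all the homogeneous letters of $I$.
\end{lemma}
\begin{proof}
The difference $\Boxr_gZ\psi-(Z+c_Z)\Boxr_g\psi$ is $-(ZH^{\alpha\beta})\pa_\alpha\pa_\beta\psi$ plus a constant combination of terms $H\,\pa^2\psi$. The latter are absent if $Z$ is a translation. By induction, $\Boxr_gZ^I\phi$ is a constant combination of terms $Z^JH\,\pa^2Z^K\phi$, where $J,K$ are disjoint subwords, $K\neq I$, and each translation in $I$ belongs to $J$ or to $K$. Now use \eqref{chain}.
\end{proof}

\section{The wave operator along the radial characteristics}
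Fix a smooth cutoff $0\le\chi\le1$, a function of $r/(1+t)$, that vanishes for $r\le(1+t)/8$ and equals $1$ for $r\ge(1+t)/4$. Put
\[
h=\tfrac14\chi H_{LL},\qquad c=\frac{1+h}{1-h},\qquad
\cL=\pa_t+c\,\pa_r=\frac{4\pa_p+\chi H_{LL}\pa_q}{2(1-h)} .
\]
We call the integral curves of $\cL$ \emph{characteristics}. Along them $\omega$ is constant. Their speed $c$ is close to $1$, and it equals $1$ outside
\[
D=\{(t,x):\ (1+t)/8\le r\le t+1\}.
\]
Define $\rho$ by $\cL\rho=0$, with $\rho=q$ for $t=0$ and for $r\le(1+t)/8$. It is smooth for $r>0$, and it is compared with $\varrho$ in Section \ref{proof}. The cone $r=t+1$ is ruled by characteristics, so $\rho=1$ on it and $\jr=2-\rho\ge1$ inside it.

The characteristic through a point of $D$ enters $D$ exactly once, at a time $t_0$, either through $t=0$ or through $r=(1+t)/8$. For points outside $D$ we put $t_0=t$. Call a point \emph{initial} if $t=t_0$. At initial points $\rho-q$ vanishes together with its spatial derivatives, and $\jq\sim1+t$. Therefore
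\begin{equation}\label{t0}
\jr\sim1+t_0\le1+t\quad\text{everywhere},
\end{equation}
and by \eqref{weak} and \eqref{qgain},
\begin{equation}\label{initial}
|\pa^kZ^I\phi|\le C\ve(1+t)^{-1-k+\delta}\quad\text{at initial points},\qquad k+|I|\le N-3 .
\end{equation}

\begin{lemma}\label{transport}
In $D$ we have, for $\gamma=0,1,2,3$,
\[
\cL(r\pa_\gamma\psi)=\frac{\ho_\gamma\,r}{2(1-h)}\,\Boxr_g\psi+\sum_{|I|\le2}b_IZ^I\psi,
\qquad |Z^{\le1}b_I|\le C(1+t)^{-1+\delta}.
\]
\end{lemma}
\begin{proof}
Call $a$ a symbol if every $Z^Ia$ is bounded in $D$. Functions of $x/(1+t)$ that are smooth on $D$ are symbols. Let $\pab_\alpha=\pa_\alpha-\ho_\alpha\pa_q$, so that $\pab_0=\pa_p$ and $\pab_i=\omega_i\pa_p+(\pa_i-\omega_i\pa_r)$. By \eqref{ident}, the fields $r\pab_\alpha$ and $(1-\chi)r\pa_q$ are combinations of the $Z$ with symbols as coefficients.

Write $\equiv$ for equality up to a sum $\sum b_IZ^I\psi$ as in the statement. By \eqref{weak}, a symbol times $r^{-1}$, $H^{\alpha\beta}$ or $c-1$ is an admissible coefficient $b_I$. In polar coordinates,
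\[
r\square\psi=4\pa_p(r\pa_q\psi)+2\pa_p\psi+r^{-1}\sum_{i<j}\Omega_{ij}^2\psi\equiv4\pa_p(r\pa_q\psi).
\]
Since $\pa_q\ho=0$, we have $r\pa_\alpha\pa_\beta\psi=\ho_\alpha\ho_\beta\,\pa_q(r\pa_q\psi)+\sum_{|I|\le2}a_IZ^I\psi$ with symbols $a_I$. Hence
\[
rH^{\alpha\beta}\pa_\alpha\pa_\beta\psi\equiv H_{LL}\pa_q(r\pa_q\psi)\equiv\chi H_{LL}\pa_q(r\pa_q\psi).
\]
Adding, we get $r\Boxr_g\psi\equiv2(1-h)\cL(r\pa_q\psi)$. Finally $\cL\ho=0$, and $\cL(r\pab_\gamma\psi)\equiv0$ because $\cL=2\pa_p+(c-1)\pa_r$.
\end{proof}

\section{The sharp decay estimates and the eikonal equation}
Subscripts $r$ and $t$ denote derivatives. Since $[\cL,\pa_r]=-c_r\pa_r$, we have for any function $v$
\begin{equation}\label{Lrho}
\cL\rho_r=-c_r\rho_r,\qquad\quad \cL(\rho_r^{-1}\pa_rv)=\rho_r^{-1}\pa_r\cL v .
\end{equation}
The first equation shows that $\rho_r>0$, so the second makes sense.

\begin{prop}\label{sharp}
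With $\Lambda=\big((1+t)/(1+t_0)\big)^{C\ve}$ we have
\begin{gather}
|\pa\phi|\le C\ve(1+t)^{-1}\jr^{-1+2\delta},\qquad |\phi|\le C\ve(1+t)^{-1}\jq,\label{S1}\\
\Lambda^{-1}\le\rho_r\le\Lambda,\qquad \Lambda^{-1}\le\jr/\jq\le\Lambda,\label{S2}\\
|\pa^2\phi|+|c_{rr}|\le C\ve(1+t)^{-1}\rho_r\jr^{-2+2\delta}.\label{S3}
\end{gather}
\end{prop}
\begin{proof}
Outside $D$ these follow from \eqref{initial}, since $c=1$ and $\rho=q$ there. In $D$ let $v=r\pa_\gamma\phi$. By Lemma \ref{transport}, \eqref{qgain} and \eqref{weak},
\begin{equation}\label{Lv}
|\cL v|+\jq|\pa_r\cL v|\le C\ve(1+t)^{-2+2\delta}.
\end{equation}
We integrate $\cL v$ along a characteristic from $t_0$ and use \eqref{initial}. This gives $|v|\le C\ve(1+t_0)^{-1+2\delta}$, which by \eqref{t0} is the first bound in \eqref{S1}. The second follows by integrating inward from $r=t+1$. Consequently
\begin{equation}\label{cr}
|c_r|+|c-1|/\jq\le C\ve(1+t)^{-1}.
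\end{equation}
Since $\cL\ln\rho_r=-c_r$ and $\cL\ln\jq=(1-c)/\jq$, we obtain \eqref{S2}.

In particular $\rho_r^{-1}\jq^{-1}\le\Lambda^2\jr^{-1}$, so \eqref{Lrho} and \eqref{Lv} give
\[
|\cL(v_r/\rho_r)|\le C\ve(1+t)^{-2+2\delta}\Lambda^2\jr^{-1}.
\]
At time $t_0$ we have $|v_r|\le C\ve(1+t_0)^{-2+\delta}$. Integration yields $|v_r|\le C\ve\rho_r\jr^{-2+2\delta}$. Next, $\pa_\alpha=\ho_\alpha\pa_r+(\pab_\alpha-\ho_\alpha\pa_p)$, and
\[
|c_{rr}|\le C\big(|\pa^2\phi|+|\pa\phi|^2+(1+t)^{-1}|\pa\phi|+(1+t)^{-2}|\phi|\big).
\]
By \eqref{ident}, \eqref{qgain}, \eqref{weak} and \eqref{S1} it follows that
\[
(1+t)\big(|\pa^2\phi|+|c_{rr}|\big)\le C\max_\gamma|v_r|+C\ve(1+t)^{-1+\delta}\jq^{-1}.
\]
The last term is at most $C\ve(1+t)^{-1+\delta}\Lambda^2\rho_r\jr^{-1}\le C\ve\rho_r\jr^{-2+\delta}$. This proves \eqref{S3}.
\end{proof}

For covectors we write $g(\xi,\eta)=g^{\alpha\beta}\xi_\alpha\eta_\beta$.

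\begin{lemma}\label{eikonal}
We have $|\pa\rho|\le C\rho_r$, and
\begin{align}
|\pa_r\ln\rho_r|&\le C\ve\ln(1+t)\,\jr^{-3/2}\rho_r,\label{E1}\\
|g(d\rho,d\rho)|&\le C\ve(1+t)^{-3/2}\jr .\label{E2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{Lrho} and \eqref{S3},
\[
|\cL(\rho_r^{-1}\pa_r\ln\rho_r)|=|c_{rr}|/\rho_r\le C\ve(1+t)^{-1}\jr^{-3/2},
\]
and integration from $t_0$ gives \eqref{E1}. Also
$|\cL\,\Omega_{ij}\rho|=|\Omega_{ij}c|\,\rho_r\le C\ve(1+t)^{-3/4}$, so that $|\Omega_{ij}\rho|\le C\ve(1+t)^{1/4}$ in $D$. Thus
\[
d\rho=\rho_r\ho+e,\qquad e_0=(1-c)\rho_r,\quad e_i=r^{-1}\omega^j\Omega_{ji}\rho,\qquad |e|\le C\ve(1+t)^{-3/4},
\]
with $e=0$ outside $D$. By \eqref{S2} this gives $|\pa\rho|\le C\rho_r$. Since $c^2-1=\chi H_{LL}+O(|H|^2)$,
\begin{align*}
g(d\rho,d\rho)&=(1-c^2+H_{LL})\rho_r^2+O(|e|^2+|H|^2\rho_r^2)\\
&=(1-\chi)H_{LL}\rho_r^2+O\big(\ve^2(1+t)^{-3/2}\big).
\end{align*}
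Where $\chi\ne1$ we have $\jq\sim1+t$. So the first term also satisfies \eqref{E2}, by \eqref{weak} and \eqref{S2}.
\end{proof}

\section{Poincar\'e and energy inequalities in two weighted norms}
Let $\kappa$ be twice the constant in \eqref{E1}, and put
\[
\mu=\rho_r/\jr,\qquad\quad w=(1+t)^{-\kappa\ve(2-\jr^{-1/2})}.
\]
By Proposition \ref{sharp},
\begin{equation}\label{mu}
|\pa^2\phi|\le\frac{C\ve}{1+t}\,\mu,\qquad \jq^{-1}\le(1+t)^{C\ve}\mu,\qquad (1+t)^{-2\kappa\ve}\le w\le1 .
\end{equation}
At each fixed time we define the \emph{energy norm} and the \emph{decay norm} by
\[
\|u\|_{(2)}=\Big(\int|u|^2w\,dx\Big)^{1/2},\qquad\quad
\|u\|_{(\infty)}=\sup_x\,(1+t)\jr^{1/2}\rho_r^{-1}|u| .
\]
Both are monotone in $|u|$.

\begin{prop}\label{norms}
In either norm,
\begin{gather}
\|\mu\psi\|\le2\|\pa\psi\|,\label{P}\\
\|\pa\psi(t)\|\le R+C\int_0^t\Big(\frac{\ve}{1+\tau}\|\pa\psi(\tau)\|+\|\Boxr_g\psi(\tau)\|\Big)d\tau .\label{EN}
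\end{gather}
In the energy norm $R=\sqrt2\,\|\pa\psi(0)\|_{L^2}$. In the decay norm, \eqref{EN} is asserted for $\psi=Z^I\phi$ with $|I|\le N-5$, and $R=C\ve$.
\end{prop}

\begin{proof}[Proof for the decay norm]
Integrate inward from $r=t+1$, using $\rho$ as the variable:
\[
(1+t)|\psi|\le\|\pa\psi\|_{(\infty)}\int_\rho^1(2-s)^{-1/2}ds\le2\jr^{1/2}\|\pa\psi\|_{(\infty)} .
\]
This is \eqref{P}. At initial points, $(1+t)\jr^{1/2}\rho_r^{-1}|\pa\psi|\le C\ve$ by \eqref{initial}. In $D$ put $y=\jr^{1/2}\rho_r^{-1}r\pa_\gamma\psi$. By Lemma \ref{transport}, \eqref{Lrho}, \eqref{cr} and \eqref{weak},
\[
|\cL y|\le\frac{C\ve}{1+t}\|\pa\psi\|_{(\infty)}+C\|\Boxr_g\psi\|_{(\infty)}
+C\ve\jr^{1/2}\rho_r^{-1}(1+t)^{-2+2\delta}.
\]
The last term is at most $C\ve(1+t)^{-5/4}$. Integration from $t_0$ gives \eqref{EN}.
\end{proof}

\begin{proof}[Proof for the energy norm]
We have $\xi:=d\ln w=\lambda_1\,d\rho-\lambda_2\,dt$, where
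\[
\lambda_1=\tfrac12\kappa\ve\ln(1+t)\jr^{-3/2},\qquad \lambda_2\ge\kappa\ve/(1+t).
\]
By \eqref{E1} and the choice of $\kappa$, the product $w\rho_r$ is nondecreasing in $r$. Hence $\pa_r(r^2w\mu)\ge r^2w\mu^2$, and on each ray
\[
\int_0^{t+1}\mu^2|\psi|^2w\,r^2dr\le\int_0^{t+1}|\psi|^2\pa_r(r^2w\mu)\,dr
\le2\int_0^{t+1}\mu|\psi||\psi_r|\,w\,r^2dr .
\]
Integration in $\omega$ and the Cauchy--Schwarz inequality give \eqref{P}.

Next we check that $\xi$ is causal. Clearly $\xi_0=-\lambda_1c\rho_r-\lambda_2<0$. We have $g^{00}<0$ and $g(d\rho,dt)=c\rho_r+H^{0\beta}\pa_\beta\rho\ge\rho_r/2$. Therefore
\[
g(\xi,\xi)\le\lambda_1\big(\lambda_1|g(d\rho,d\rho)|-\lambda_2\rho_r\big)\le0 ,
\]
because, by \eqref{E2} and \eqref{S2},
\[
\lambda_1|g(d\rho,d\rho)|\le C\kappa\ve^2(1+t)^{-3/2}\ln(1+t)\le\kappa\ve(1+t)^{-1-C\ve}\le\lambda_2\rho_r .
\]

For each component of $\psi$ let $P^\alpha=\delta^\alpha_0\,g(d\psi,d\psi)-2\psi_t\,g^{\alpha\beta}\pa_\beta\psi$. Then $P^0=-g^{00}\psi_t^2+g^{ij}\pa_i\psi\,\pa_j\psi$ lies between $\frac34|\pa\psi|^2$ and $\frac32|\pa\psi|^2$, and
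\[
\pa_\alpha P^\alpha=-2\psi_t\Boxr_g\psi+O(|\pa g||\pa\psi|^2).
\]
The covector $\eta=d\psi-(\psi_t/\xi_0)\xi$ has $\eta_0=0$, so $g(\eta,\eta)\ge0$. Thus
\[
P^\alpha\xi_\alpha=\xi_0\,g(\eta,\eta)-\psi_t^2\,g(\xi,\xi)/\xi_0\le0 .
\]
The weight $w$ is Lipschitz, so we may integrate $\pa_\alpha(wP^\alpha)$ in $x$. With \eqref{S1} we get
\[
\frac d{dt}\int P^0w\,dx\le C\|\pa\psi\|_{(2)}\Big(\frac{\ve}{1+t}\|\pa\psi\|_{(2)}+\|\Boxr_g\psi\|_{(2)}\Big).
\]
Since $w=1$ at $t=0$, this gives \eqref{EN}.
\end{proof}

\section{Decay and energy estimates for the nonlinear problem}\label{nonlinear}
Let $\cW_{n,i}$ be the set of words of length at most $n$ with at most $i$ homogeneous letters. In either norm put
\[
X_{n,i}(t)=\sum_{I\in\cW_{n,i}}\|\pa Z^I\phi(t)\|,\qquad X_{-1,i}=X_{n,-1}=0 .
\]

\begin{prop}\label{induction}
Let $0\le i\le N$.

{\rm(a)} In the decay norm, $X_{n,i}(t)\le C\ve(1+t)^{C\ve}$ for $n\le N-5$.

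{\rm(b)} In the energy norm, $X_{n,i}(t)\le CX_{n,i}(0)(1+t)^{C\ve}$ for $n\le N$.
\end{prop}
\begin{proof}
We prove (a) and then (b), by the same induction on $n+i$. By \eqref{P} and \eqref{S2}, a word $J$ for which (a) is known satisfies
\begin{equation}\label{low}
\begin{gathered}
|\pa Z^J\phi|\le C\ve(1+t)^{-1+C\ve},\\
|Z^J\phi|\le\frac{C\ve}{1+t}(1+t)^{C\ve}\jq^{1/2}\le\frac{C\ve}{1+t}\big(\jq+(1+t)^{2C\ve}\big).
\end{gathered}
\end{equation}
So \eqref{low} is available for $J\in\cW_{n-1,i}$ in the proof of (a), and for all $|J|\le N-5$ in the proof of (b). We claim that for $I\in\cW_{n,i}$,
\begin{equation}\label{key}
\|\Boxr_gZ^I\phi\|\le\frac{C\ve}{1+t}\Big(X_{n,i}+(1+t)^{C\ve}\big(X_{n-1,i}+X_{n,i-1}\big)\Big).
\end{equation}
Consider a term $|Z^J\phi||\pa^2Z^K\phi|$ from Lemma \ref{commute}.

\smallskip
\emph{Case 1: $K$ is empty.} By \eqref{mu} and \eqref{P}, the norm of the term is at most $C\ve(1+t)^{-1}\|\pa Z^J\phi\|$. In the remaining cases $K$ is nonempty, so $J\in\cW_{n-1,i}$.

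\smallskip
\emph{Case 2: $|J|>N-5$.} This occurs only in (b). Here $|K|+1\le5\le N-5$, so \eqref{qgain}, \eqref{low} and \eqref{mu} give $|\pa^2Z^K\phi|\le C\ve(1+t)^{-1+C\ve}\mu$. By \eqref{P}, the norm of the term is at most $C\ve(1+t)^{-1+C\ve}X_{n-1,i}$.

\smallskip
\emph{Case 3: $|J|\le N-5$, and $K$ omits a homogeneous letter of $I$.} By \eqref{low} and \eqref{qgain}, the term is at most
\[
\frac{C\ve}{1+t}\Big(|\pa Z^{\le1}Z^K\phi|+(1+t)^{C\ve}|\pa\,\pa Z^K\phi|\Big).
\]
The words $Z^{\le1}Z^K$ lie in $\cW_{n,i}$, and the words $\pa Z^K$ lie in $\cW_{n,i-1}$.

\smallskip
\emph{Case 4: $|J|\le N-5$, and $K$ contains all homogeneous letters of $I$.} Then $J$ is a nonempty word in the translations. If $|K|=|I|-1$, then $|Z^J\phi|\le|\pa\phi|\le C\ve(1+t)^{-1}$, and the words $\pa Z^K$ lie in $\cW_{n,i}$. Otherwise they lie in $\cW_{n-1,i}$, and $|Z^J\phi|\le C\ve(1+t)^{-1+C\ve}$ by the first bound in \eqref{low}.

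\smallskip
This proves \eqref{key}. Let $Y=\ve$ in case (a) and $Y=X_{n,i}(0)$ in case (b). By \eqref{EN}, \eqref{key} and the induction hypothesis,
\[
X_{n,i}(t)\le CY+\int_0^t\frac{C\ve}{1+\tau}\Big(X_{n,i}(\tau)+Y(1+\tau)^{C\ve}\Big)d\tau .
\]
Gronwall's lemma gives $X_{n,i}(t)\le CY(1+t)^{C\ve}$, with a larger $C$.
\end{proof}

\section{The continuity argument}\label{proof}
We use two classical results. For the first, we modify $g$ away from $\phi=0$ so that $g-m$ is small everywhere; the solution will not leave the set where $g$ is unchanged. Then \eqref{cauchy} has a smooth solution on a maximal interval $[0,T_*)$, and it vanishes for $r\ge t+1$. If $T_*<\infty$, then $\sum_{|\alpha|\le2}|\pa^\alpha\phi|$ is unbounded. See \cite[Section 6.4]{H3} and \cite[Chapter I]{S}.

The second is H\"ormander's inequality \cite{H2}, see also \cite[Chapter II]{S}. If $u$ is smooth and has vanishing Cauchy data at $t=0$, then
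\begin{equation}\label{hormander}
(1+t+r)|u(t,x)|\le C\int_0^t\!\!\int\frac{|Z^{\le2}\square u(\tau,y)|}{1+\tau+|y|}\,dy\,d\tau .
\end{equation}

\subsection{Global existence}
Expressing time derivatives at $t=0$ through the equation, we find $\|\pa Z^I\phi(0)\|_{L^2}\le C\ve$ for $|I|\le N$, with $C$ depending only on $N$ and $g$. For $|I|\le N-3$ let $u_I$ solve $\square u_I=0$ with the Cauchy data of $Z^I\phi$. These data are supported in the unit ball, and by Sobolev's lemma they are $O(\ve)$ in $C^1\times C^0$. Kirchhoff's formula then gives $(1+t)|u_I|\le C_0\ve$, with $C_0$ depending only on $N$ and $g$. Fix $A=2(C_0+1)$.

Suppose that \eqref{weak} holds on $[0,T]$, where $T<T_*$. Since $\square\phi=-H^{\alpha\beta}\pa_\alpha\pa_\beta\phi$, \eqref{chain} and \eqref{qgain} show that for $|I|\le N-3$
\[
|Z^{\le2}\square Z^I\phi|\le C|Z^{\le N-1}\phi|\,|\pa^2Z^{\le N-1}\phi|
\le C\jq^{-1}|Z^{\le N}\phi|\,|\pa Z^{\le N}\phi| .
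\]
By \eqref{mu}, \eqref{P} and Proposition \ref{induction}(b), the integral of this in $x$ is at most $C\ve^2(1+t)^{C\ve}$. We apply \eqref{hormander} to $Z^I\phi-u_I$ and obtain
\[
(1+t)|Z^I\phi|\le C_0\ve+\int_0^tC_1\ve^2(1+\tau)^{-1+C_1\ve}d\tau\le\tfrac12A\ve(1+t)^{C_1\ve},
\]
where $C_1$ does not depend on $\delta$, $\ve$ or $T$.

Now choose $\delta=C_1\ve$, and take $\ve_0$ so small that $\delta\le1/10$. Then \eqref{weak} on $[0,T]$ implies the same estimate with $A/2$ in place of $A$, and the latter holds at $t=0$. By continuity \eqref{weak} holds on $[0,T_*)$. Hence $T_*=\infty$, and \eqref{T1} follows from \eqref{qgain}.

\subsection{The energy estimate \eqref{T3}}
The products $\pa^{\mathbf k}Z^I$ with $|\mathbf k|\le k$ and $|I|\le i$ lie in $\cW_{k+i,i}$. Conversely, every word in $\cW_{k+i,i}$ is a constant combination of them, as one sees by moving the translations to the left. So in the energy norm $X_{k+i,i}(0)\le CE_{k,i}(0)^{1/2}$.

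For $\psi=\pa^{\mathbf k}Z^I\phi$, Proposition \ref{induction}(b) and \eqref{key} now bound the integrand in \eqref{EN} by $C\ve(1+\tau)^{-1+C\ve}E_{k,i}(0)^{1/2}$. Taking the $\ell^2$ norm over these $\psi$, we get
\begin{align*}
(1+t)^{-\kappa\ve}E_{k,i}(t)^{1/2}&\le\Big(\sqrt2+\int_0^tC\ve(1+\tau)^{-1+C\ve}d\tau\Big)E_{k,i}(0)^{1/2}\\
&\le\sqrt2\,(1+t)^{C\ve}E_{k,i}(0)^{1/2}.
\end{align*}

\subsection{The decay estimates \eqref{T2}}
These are \eqref{S1} and \eqref{S3} with $\delta=C_1\ve$, once we know that
\begin{equation}\label{compare}
1+|\varrho|\sim\jr,\qquad \pa_q\varrho\sim\rho_r\qquad\text{for }r\le t+1 .
\end{equation}
For $|q|\le t/2$, equation \eqref{varrho} reads $\varrho_t+c_*\varrho_r=0$, where $c_*$ is defined like $c$ but with $\chi=1$. In particular $\pa_q\varrho\sim\varrho_r$. Let $U=\{t>2,\ t/2<r\le t+1\}$.

Outside $U$ we have $1+t\sim1+t_0$, because characteristics have speed at least $3/4$. So $\jr\sim\jq$ and $\rho_r\sim1$ there, by \eqref{S2}. The same holds for $\varrho$. This is clear for $|q|>t/2$. On the lines $r=\theta t$, $\theta=1/2,\,3/2$, the boundary condition gives $\varrho_r=(1-\theta)/(c_*-\theta)\sim1$ from the inside. For $t\le2$ the function $\varrho$ is bounded, and $\varrho_r\sim1$ persists along the integral curves because $|\pa_rc_*|\le C\ve$.

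In $U$ we have $c_*=c$, so $\rho$, $\varrho$ and $\varrho_r/\rho_r$ are constant along characteristics. These enter $U$ through $t=2$ or $r=t/2$, where \eqref{compare} has just been checked. This proves \eqref{compare} and completes the proof of Theorem \ref{main}. \qed

\end{document}
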